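\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
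\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\Gz}{\Gamma_\zeta}
\newcommand{\Gl}{\Gamma^{\mathfrak l}}
\newcommand{\Ngr}{\mathcal N^{\mathrm{gr}}(\zeta)}
\newcommand{\Wgr}{\mathcal W^{\mathrm{gr}}(\zeta)}

\begin{document}

\title[Simple Whittaker modules at arbitrary weights]{Simple Whittaker modules of quasi-reductive Lie superalgebras at arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple Whittaker modules of an arbitrary quasi-reductive Lie superalgebra, for every character $\zeta$ of the even nilradical and without any integrality or typicality assumption. Up to parity, they correspond to the orbits of a star action of a Weyl group on a set of highest weights. For basic classical and strange Lie superalgebras, the Backelin functor takes every simple module in the BGG category $\mc O$ to a simple module or to zero. This fails for general quasi-reductive Lie superalgebras. There the image is semisimple and isotypic up to parity, and we compute its length, which is a power of two. We also identify a graded lift of the Backelin functor with a Serre quotient functor on the whole of $\mc O$, and prove a Struktursatz for it.
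\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setup}

\subsubsection{Lie superalgebras}
Let $\g$ be a finite-dimensional complex Lie superalgebra. We always assume that $\g$ is \emph{quasi-reductive}: $\g_\oa$ is reductive and acts semisimply on $\g$. The main examples come from Kac's classification \cite{Kac}:
\begin{align*}
&\text{(Basic classical)} && \mf{gl}(m|n),\ \mf{sl}(m|n),\ \mf{psl}(n|n),\ \mf{osp}(m|2n),\ D(2,1;\alpha),\ G(3),\ F(4),\\
&\text{(Strange)} && \mf p(n),\ [\mf p(n),\mf p(n)],\ \mf q(n),\ \mf{sq}(n),\ \mf{pq}(n),\ \mf{psq}(n).
\end{align*}
Choose a Cartan subalgebra $\ft$ of $\g_\oa$ and an element $H\in\ft$ with $\Real\beta(H)\ne0$ for every root $\beta$ of $\g$. These give a triangular decomposition $\g=\mf n^-\oplus\mf h\oplus\mf n$ with $\mf h_\oa=\ft$, a Borel subalgebra $\mf b=\mf h\oplus\mf n$, and a BGG category $\mc O$. Up to parity, the simple objects of $\mc O$ are the highest weight modules $L(\la)$, $\la\in\ft^*$. Let $Q$ be the root lattice of $\g_\oa$ and $\rho_\oa$ the half sum of its positive roots. The dot-action is $w\cdot\la=w(\la+\rho_\oa)-\rho_\oa$.

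All modules and submodules are $\Z_2$-graded. We write $M\simeq N$ if $M$ and $N$ are isomorphic up to parity. The symbol $\Hom$ refers to even homomorphisms, and $\Hom^\bullet$ to homomorphisms of both parities.

\subsubsection{Simple Whittaker modules}
Fix a character $\zeta$ of $\mf n_\oa$. Let $\Pi_\zeta$ be the set of simple roots $\alpha$ of $\g_\oa$ with $\zeta(\g_\oa^\alpha)\ne0$. Let $\fl\supseteq\ft$ be the Levi subalgebra of $\g_\oa$ with simple roots $\Pi_\zeta$. Its Weyl group is $W_\fl$ and its root lattice is $Q_\fl$.

The Whittaker category $\mc N(\zeta)$ consists of the finitely generated $\g$-modules that are locally finite over $Z(\g_\oa)$ and on which $x-\zeta(x)$ is locally nilpotent for all $x\in\mf n_\oa$. For $M\in\mc O$, let $\ov M$ be the direct product of the weight spaces of $M$. The \emph{Backelin functor} $\Gz:\mc O\to\mc N(\zeta)$ is given by
\[
\Gz(M)=\{v\in\ov M\mid (x-\zeta(x))^kv=0\text{ for all }x\in\mf n_\oa\text{ and }k\gg0\}.
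\]

For Lie algebras, the simple objects of $\mc N(\zeta)$ were classified by Kostant \cite{Ko}, McDowell \cite{Mc} and Mili\v ci\'c--Soergel \cite{MS}. Backelin \cite{B} proved that $\Gz(L(\la))$ is always simple or zero. The study of the super case began with \cite{BCW}. The analogue of Backelin's theorem has been established in the following situations.
\begin{itemize}
\item The superalgebra $\g$ is of type I (Chen \cite[Theorem 20]{Ch1}).
\item The even subalgebra $\fl$ is a Levi subalgebra of $\g$ itself (Chen and Cheng \cite[Theorem 6]{CC1}).
\item The superalgebra $\g$ is basic classical, and $\la$ either is strongly typical or differs by an integral weight from a dominant weight with dot-stabilizer $W_\fl$ (Chen and Cheng \cite[Theorem A]{CC2}). The second alternative is also treated for $\mf q(n)$ in \cite[Appendix A]{CC2}. It forces $\langle\la,\alpha^\vee\rangle\in\Z$ for all $\alpha\in\Pi_\zeta$.
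\end{itemize}
More recently, Chen and Cheng \cite{CC3} constructed standard Whittaker modules for $\mf q(n)$. They reduced the classification of simple objects to Levi subalgebras with a non-singular character, and observed that a similar reduction is available for basic classical Lie superalgebras.

\subsubsection{Goals}
The results above leave out, for instance, the atypical non-integral weights of most orthosymplectic and exceptional Lie superalgebras when $\zeta$ is non-singular. Our aim is to describe $\Gz(L(\la))$ and to classify the simple objects of $\mc N(\zeta)$ with no hypothesis on $\g$, $\zeta$ or $\la$.

\subsection{Main results}
We first introduce an operation on highest weights. For $\alpha\in\Pi_\zeta$, put $\fl_\alpha=\g_\oa^{-\alpha}\oplus\ft\oplus\g_\oa^\alpha$, and denote its Verma modules by $M_\alpha(\mu)$. If $\langle\la,\alpha^\vee\rangle\in\Z$, we set $s_\alpha*\la=\la$. Otherwise $L(\la)$ is a direct sum of simple Verma modules over $\fl_\alpha$. We show in Lemma \ref{lem:star} that there is then a unique weight $s_\alpha*\la$ such that, ignoring parity,
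\begin{equation}\label{eq:star}
[L(s_\alpha*\la):M_\alpha(s_\alpha\cdot\mu)]=[L(\la):M_\alpha(\mu)]\qquad\text{for all }\mu\in\ft^*.
\end{equation}
For basic classical Lie superalgebras and for $\mf q(n)$, this weight is computed in Proposition \ref{prop:explicit}. At non-integral roots, one recovers the star actions of Coulembier--Mazorchuk \cite{CM} and Gorelik--Grantcharov \cite{GG}; see also \cite{CMW}. Unlike those actions, ours is trivial at integral roots.

A weight $\la$ is \emph{$\alpha$-free} if a non-zero element of $\g_\oa^{-\alpha}$ acts injectively on $L(\la)$. Let $\mc F_\zeta$ be the set of weights $\la$ such that
\[
s_{\alpha_j}*(\cdots*(s_{\alpha_1}*\la))\ \text{ is $\alpha$-free,}\qquad\text{for all } j\ge0\text{ and }\alpha,\alpha_1,\dots,\alpha_j\in\Pi_\zeta.
\]
To decide whether $\la\in\mc F_\zeta$, one needs at most as many steps as $\fl$ has positive roots; see Proposition \ref{prop:nonzero}.

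\subsubsection{Classification of simple Whittaker modules}
Let $r(\g)$ be the number of classes $\eta\in\ft^*/Q$ which satisfy $2\eta=0$ and contain a weight of $\g_\ob$. Put $W_\fl^{[\la]}=\{w\in W_\fl\mid w\la-\la\in Q_\fl\}$.

\begin{thmA}
Let $\g$ be any quasi-reductive Lie superalgebra and $\zeta$ any character of $\mf n_\oa$.
\begin{itemize}
\item[(1)] We have $\Gz(L(\la))\ne0$ if and only if $\la\in\mc F_\zeta$. The operations $s_\alpha*$ define an action of $W_\fl$ on $\mc F_\zeta$.
\item[(2)] For $\la\in\mc F_\zeta$, the module $\Gz(L(\la))$ is semisimple. All its simple summands are isomorphic, up to parity, to one module $L(\la,\zeta)$.
\item[(3)] The map $\la\mapsto L(\la,\zeta)$ induces a bijection from $\mc F_\zeta/W_\fl$ to the set of simple objects of $\mc N(\zeta)$ up to parity.
\item[(4)] For $\la\in\mc F_\zeta$, there is an integer $k(\la)$ with $0\le k(\la)\le r(\g)$ such that
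\[
2^{k(\la)}=[\Stab_{(W_\fl,*)}(\la):W_\fl^{[\la]}]\cdot\dim\End^\bullet(L(\la)).
\]
The length of $\Gz(L(\la))$ is $2^{\lfloor k(\la)/2\rfloor}$. The module $L(\la,\zeta)$ has an odd automorphism if and only if $k(\la)$ is odd.
\end{itemize}
\end{thmA}

For every $r$, the value $k(\la)=r(\g)=r$ is attained (Example \ref{ex:osp12}). Thus Backelin's theorem does not extend to all quasi-reductive Lie superalgebras, and the length of $\Gz(L(\la))$ can be any power of two. It does extend to all the superalgebras listed above, since they satisfy $r(\g)\le1$.

\begin{thmB}
Let $\g$ be basic classical or strange, and let $\zeta$ be arbitrary. Then $\Gz(L(\la))$ is simple or zero for every $\la\in\ft^*$. As $\la$ runs over a set of representatives for $\mc F_\zeta/W_\fl$, the modules $\Gz(L(\la))$ run over the simple objects of $\mc N(\zeta)$, each occurring exactly once up to parity.
\end{thmB}

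This contains \cite[Theorem A]{CC2}. Together with the Skryabin-type equivalence of \cite{CC2}, it classifies the simple modules of principal finite $W$-superalgebras for all central characters (Corollary \ref{cor:W}).

\subsubsection{The Backelin functor as a quotient functor}
At non-integral weights, $\Gz$ identifies non-isomorphic simple modules, so it is not a Serre quotient functor on $\mc O$. The missing information is a grading of $\Gz(M)$ by the group
\[
X:=\ft^*/Q_\fl.
\]
In Section \ref{sec:grading} we define a category $\Ngr$ of $X$-graded Whittaker modules, and a full subcategory $\Wgr$ specified by a condition on the action of $Z(\fl)$. Let $\mc I_\zeta\subseteq\mc O$ be the Serre subcategory generated by the $L(\la)$ with $\la\notin\mc F_\zeta$, and their parity changes.

Let $R\subseteq\ft^*\times\Z_2$ be the subgroup generated by the pairs (weight, parity) occurring in $\g$. For a union $\Xi$ of cosets of $R$, let $\mc O_\Xi$ be the direct summand of $\mc O$ consisting of the modules all of whose pairs lie in $\Xi$.

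\begin{thmC}
Let $\g$ be quasi-reductive and $\zeta$ arbitrary.
\begin{itemize}
\item[(1)] The functor $\Gz$ induces an equivalence $\mc O/\mc I_\zeta\cong\Wgr$. The subcategory $\Wgr$ is closed under subquotients in $\Ngr$ and contains all its simple objects.
\item[(2)] For $M,P\in\mc O$ with $P$ projective, $\Gz$ gives an isomorphism
\[
\Hom_{\mc O}(M,P)\cong\Hom_{\Ngr}(\Gz(M),\Gz(P)).
\]
\item[(3)] Suppose that one of the following holds:
\begin{itemize}
\item[(a)] all weights in $\Xi$ are integral on the coroots of $\fl$;
\item[(b)] $\Xi$ is a single coset, and $\g$ is basic classical or strange but is not $\mf{sl}(n|n)$, $\mf{psl}(n|n)$ or $[\mf p(n),\mf p(n)]$.
\end{itemize}
Then for $M,M'\in\mc O_\Xi$, all submodules of $\Gz(M)$ and all even homomorphisms $\Gz(M)\to\Gz(M')$ are graded. Hence $\Gz:\mc O_\Xi\to\mc N(\zeta)$ is a Serre quotient functor onto a full subcategory, and it is fully faithful on projective modules.
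\end{itemize}
\end{thmC}

Quotient properties of $\Gz$ under integrality assumptions were obtained by Arias and Backelin \cite{AB} for Lie algebras, and in \cite{Ch2,CCM,CC1,CC2} for Lie superalgebras. Part (2) extends the Struktursatz of \cite[Theorem C]{CC2} to all weights and all characters. Those works rely on Harish-Chandra bimodules and projective functors. We restrict instead to $\fl$, where $\zeta$ is non-singular. There we combine Backelin's identification of $\Gz$ with Soergel's functor and Soergel's Endomorphismensatz. This controls the graded submodules of $\Gz(M)$, and Clifford theory then removes the grading.

\subsection{Structure of the paper}
Section \ref{sec:pre} states the results that we quote and proves two lemmas on graded modules. In Section \ref{sec:quot} we study the graded Backelin functor and prove Theorem C. The star action is the subject of Section \ref{sec:star}. Theorems A and B are proved in Section \ref{sec:simple}. Section \ref{sec:ex} contains examples and applications.

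\section{Preliminaries}\label{sec:pre}

\subsection{Representation categories}\label{sec:cats}
A homogeneous $f\in\Hom^\bullet(M,N)$ satisfies $f(xv)=(-1)^{|f||x|}xf(v)$. By Schur's lemma, for a simple module $S$ the algebra $\End^\bullet(S)$ is either $\C$ or $\C\oplus\C J$ with $J$ odd and invertible. Results about modules over a Lie algebra will be applied to the even and odd parts of a module separately.

For $x\in\mf n_\oa$, the vectors of a $\g$-module on which $x-\zeta(x)$ acts nilpotently form a submodule, because $\ad x$ is nilpotent. Suppose that a vector has this property for every root vector $x\in\mf n_\oa$. By the PBW theorem and Lie's theorem, it is then killed by a power of the ideal $\ker\zeta\subseteq U(\mf n_\oa)$. So $\Gz(M)$ may be defined using root vectors only, or using powers of $\ker\zeta$.

Write $\Res$ and $\Ind$ for restriction and induction between $\g_\oa$ and $\g$. They preserve the categories $\mc O$ and the Whittaker categories. Every object of $\mc N(\zeta)$ has finite length, already over $\g_\oa$. The functor $\Gz:\mc O\to\mc N(\zeta)$ is exact, and $\mc O\subseteq\mc N(0)$. For these facts see \cite[Theorem 2.6]{MS}, \cite{B} and \cite{Ch1}.

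Let $\mf p=\fl\oplus\fu$ be the parabolic subalgebra of $\g_\oa$ containing $\mf n_\oa$. Let $\fu^-$ be the opposite nilradical and $\mf z$ the center of $\fl$. Note that $\zeta(\fu)=0$. We write $\fu^k\subseteq U(\fu)$ for the span of all products of $k$ elements of $\fu$.

\subsection{The non-singular case}
The restriction of $\zeta$ to $\mf n\cap\fl$ is non-singular. Let $\mc N_\fl(\zeta)$, $\mc O(\fl)$ and $\Gl$ be the Whittaker category, the BGG category and the Backelin functor of $\fl$. The simple modules in $\mc O(\fl)$ are denoted $L_\fl(\mu)$, and their projective covers $P_\fl(\mu)$.

A weight $\mu$ is \emph{$\fl$-antidominant} if $\langle\mu+\rho_\oa,\beta^\vee\rangle\notin\Z_{>0}$ for every positive root $\beta$ of $\fl$. Equivalently, $L_\fl(\mu)$ is a Verma module. For $c\in X$, let $\mc O(\fl)_c$ consist of the modules with weights in $c$. Fixing also a central character gives a block of $\mc O(\fl)$, and each block has exactly one antidominant simple module \cite[Sections 3.4, 3.5, 4.9]{Hu}.

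We use the following results. None of them assumes integrality.

\begin{lem}[Kostant, Backelin, Soergel]\label{lem:known}\
\begin{itemize}
\item[(1)] The functor $\Wh(N)=\{v\in N\mid xv=\zeta(x)v\text{ for all }x\in\mf n\cap\fl\}$ is an equivalence from $\mc N_\fl(\zeta)$ to the category of finite-dimensional $Z(\fl)$-modules \cite{Ko,MS2}. Let $Y(\mu)$ be the simple object with the central character of $L_\fl(\mu)$. Then $Y(\mu)\cong Y(\mu')$ if and only if $\mu'\in W_\fl\cdot\mu$.
\item[(2)] The functor $\Gl$ is exact. It sends $L_\fl(\mu)$ to $Y(\mu)$ if $\mu$ is $\fl$-antidominant, and to zero otherwise \cite[Proposition 6.9]{B}.
\item[(3)] Let $\mf k$ be a reductive Lie algebra, and let $P$ be the projective cover of the antidominant simple module in a block of $\mc O(\mf k)$. Then $Z(\mf k)\to\End(P)$ is surjective, and $\mathbb V=\Hom(P,-)$ is fully faithful on the projective modules of the block \cite[Endomorphismensatz, Struktursatz]{So}.
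\end{itemize}
\end{lem}

We also recall from \cite{Mc,MS} that every simple Whittaker module of $\g_\oa$ with character $\zeta$ is a quotient of some $U(\g_\oa)\otimes_{U(\mf p)}Y(\mu)$.

\begin{lem}\label{lem:levi}
Let $c\in X$.
\begin{itemize}
\item[(1)] For $V\in\mc O(\fl)_c$, every submodule of $\Gl(V)$ equals $\Gl(K)$ for some submodule $K\subseteq V$.
\item[(2)] A module $N\in\mc N_\fl(\zeta)$ is isomorphic to $\Gl(V)$ for some $V\in\mc O(\fl)_c$ if and only if $\Wh(N)$ is a direct sum of modules over the quotients $\End(P_\fl(\mu))$ of $Z(\fl)$, with $\mu\in c$ $\fl$-antidominant.
\end{itemize}
\end{lem}

\begin{proof}
After decomposing by central characters, we may work in one block. Let $\mu$ be its antidominant weight and put $P=P_\fl(\mu)$. The block is the category of finite-dimensional modules over a finite-dimensional algebra. So the exact functor $\Wh\circ\Gl$ is represented by a projective object, and by Lemma \ref{lem:known}(2) this object is $P$. This recovers Backelin's isomorphism $\Wh\circ\Gl\cong\Hom(P,-)$ from \cite[Corollary 5.4]{B}. By naturality, it commutes with $Z(\fl)$.

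By Lemma \ref{lem:known}(1), a submodule of $\Gl(V)$ corresponds to a $Z(\fl)$-submodule $E\subseteq\Hom(P,V)$. By Lemma \ref{lem:known}(3), $E$ is stable under $\End(P)$. Since $P$ is projective, $E=\Hom(P,K)$ for $K=\sum_{f\in E}f(P)$. This proves (1). Part (2) holds because every finite-dimensional $\End(P)$-module is of the form $\Hom(P,V)$.
\end{proof}

If $E$ is a finite-dimensional weight module of $\fl$ and $V\in\mc O(\fl)$, then
\begin{equation}\label{eq:tensor}
\Gl(E\otimes V)=E\otimes\Gl(V)\qquad\text{inside }\ \ov{E\otimes V}=E\otimes\ov V;
\end{equation}
see \cite[Proposition 3]{AB}. Indeed, the inclusion $\supseteq$ holds because $\mf n\cap\fl$ acts nilpotently on $E$. For the same reason, the contraction map $E^*\otimes\Gl(E\otimes V)\to\ov V$ takes values in $\Gl(V)$, which gives $\subseteq$.

\subsection{Graded modules}
The next two lemmas are standard in Clifford theory; compare \cite{Da,GoGr}. Let $\g$ be graded by an abelian group $G$, compatibly with parity. A character $\theta:G\to\C^\times$ defines the automorphism of $\g$ which multiplies the component of degree $g$ by $\theta(g)$. For an automorphism $\phi$ of $\g$, we write $S^\phi$ for the twist of a module $S$ by $\phi$.

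\begin{lem}\label{lem:clifford}
Let $N$ be a $G$-graded module of finite length which is simple as a graded module.
\begin{itemize}
\item[(1)] The module $N$ is semisimple. Any two of its simple submodules are twists of each other by a character of $G$.
\item[(2)] The algebra $\End^\bullet(N)$ is graded by $G\times\Z_2$. Its support is a finite subgroup $A\subseteq G\times\Z_2$, and $\dim\End^\bullet(N)=|A|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t_\theta$ act on $N_g$ by $\theta(g)$. If $S\subseteq N$ is a simple submodule, then $t_\theta S$ is a simple submodule, isomorphic to the twist of $S$ by $\theta^{-1}$. The characters of $G$ separate its points, so a subspace stable under all $t_\theta$ is graded. Hence $N=\sum_\theta t_\theta S$, which proves (1).

Since $N$ is finitely generated, every endomorphism is a finite sum of homogeneous ones. A non-zero homogeneous endomorphism is invertible, by graded simplicity. By (1), $\End^\bullet(N)$ is finite dimensional. Thus its support is a finite subgroup, its identity component is $\C$, and each non-zero component is one-dimensional.
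\end{proof}

\begin{lem}\label{lem:gradable}
Suppose that $G$ is torsion free and that $\g_\oa$ lies in degree $0$. Then every simple $S\in\mc N(\zeta)$ admits a $G$-grading, and all elements of $\End^\bullet(S)$ have degree $0$ for it.
\end{lem}

\begin{proof}
The module $\Ind\Res S$ has finite length and surjects onto $S$. We grade it by placing $1\otimes S$ in degree $0$. Let $N$ be a factor of a graded composition series. Since $G$ is torsion free, the finite group $A$ of Lemma \ref{lem:clifford} lies in $\{0\}\times\Z_2$. Thus $N$ is semisimple with $\End(N)=\C$, so $N$ is simple. By the Jordan--H\"older theorem, $S$ is isomorphic to one of these factors.
\end{proof}

\section{The graded Backelin functor}\label{sec:quot}

In this section and the next, $\mc I_\zeta$ stands for the kernel of $\Gz$. Proposition \ref{prop:nonzero} will show that this agrees with the definition in the introduction.

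\subsection{The grading}\label{sec:grading}
The weight decomposition makes $\g$ an $X$-graded Lie superalgebra, with $\fl$ in degree $0$. Let $\Ngr$ be the category of $X$-graded modules $N=\bigoplus_cN_c$ in $\mc N(\zeta)$ with the following property: each $N_c$ has finite length over $\fl$, with composition factors of the form $Y(\mu)$, $\mu\in c$. Morphisms are even and of degree $0$. Let $\Wgr$ be the full subcategory of those $N$ for which every $N_c$ satisfies the equivalent conditions of Lemma \ref{lem:levi}(2).

For a weight module $M$, put $M_c=\bigoplus_{\mu\in c}M_\mu$.

\begin{lem}\label{lem:grading}
Let $M\in\mc O$. Then $M_c\in\mc O(\fl)_c$ for every $c\in X$, and
\[
\Gz(M)=\bigoplus_{c\in X}\Gl(M_c)\qquad\text{inside }\ \ov M=\prod_{c\in X}\ov{M_c}.
\]
In particular, $\Gz$ lifts to an exact functor $\mc O\to\Wgr$.
\end{lem}

\begin{proof}
Each of the finitely many composition factors of $\Res M$ is a quotient of some $U(\g_\oa)\otimes_{U(\mf p)}L_\fl(\mu)\cong U(\fu^-)\otimes L_\fl(\mu)$. Therefore every $\mf z$-weight space of $M$ lies in $\mc O(\fl)$ and is killed by a power of $\fu$. This gives the first claim and the inclusion $\supseteq$.

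Let $v\in\Gz(M)$. Its components $v_c$ lie in $\Gl(M_c)$, and we must show that almost all of them vanish. For some $k$ we have $\fu^kv=0$, and then $\fu^k$ kills every weight component of $v$. A $\mf z$-weight space of $M$ involves only finitely many classes $c$. So it suffices to show that $\{m\in M\mid\fu^km=0\}$ has finitely many $\mf z$-weights.

For $k=1$, each non-zero $\mf z$-weight space of $M^\fu$ contains an $\mf n_\oa$-singular weight vector. The weight of this vector is the highest weight of a composition factor of $\Res M$, so there are finitely many possibilities. The general case follows by induction. Indeed, if $\fu^km=0$ and $m\notin M^\fu$, then there is a root vector $x\in\fu$ with $xm\ne0$ and $\fu^{k-1}xm=0$.
\end{proof}

For $k\ge1$, consider the $(\g,\fl)$-bimodule $D_k=U(\g)/U(\g)\fu^k$.

\begin{lem}\label{lem:ind}
For $V\in\mc O(\fl)$, the module $D_k\otimes_{U(\fl)}V$ lies in $\mc O$, and
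\[
\Gz(D_k\otimes_{U(\fl)}V)\cong D_k\otimes_{U(\fl)}\Gl(V)
\]
as $X$-graded $\g$-modules.
\end{lem}

\begin{proof}
By the PBW theorem, for every $\fl$-module $V'$ there is a natural isomorphism of $\fl$-modules
\[
D_k\otimes_{U(\fl)}V'\cong F\otimes V',\qquad F=\Lambda(\g_\ob)\otimes U(\fu^-)\otimes U(\fu)/U(\fu)\fu^k.
\]
So $D_k\otimes_{U(\fl)}V$ is a finitely generated weight module whose weights are bounded above. It therefore lies in $\mc O$. Each $F_c$ is finite dimensional. By Lemma \ref{lem:grading} and \eqref{eq:tensor}, we get $\Gz(D_k\otimes_{U(\fl)}V)=F\otimes\Gl(V)$. Under these identifications, the $\g$-homomorphism $u\otimes v\mapsto u(1\otimes v)$ from $D_k\otimes_{U(\fl)}\Gl(V)$ is the identity of $F\otimes\Gl(V)$.
\end{proof}

\subsection{Graded submodules}
The following proposition is the key step.

\begin{prop}\label{prop:sub}
Let $M\in\mc O$. Every $X$-graded submodule $N\subseteq\Gz(M)$ equals $\Gz(K)$ for some $\g$-submodule $K\subseteq M$.
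\end{prop}

\begin{proof}
For an $\fl$-submodule $K\subseteq M$, write $\Gamma(K)=\bigoplus_c\Gl(K_c)\subseteq\Gz(M)$. Exactness of $\Gl$ gives $\Gamma(K+K')=\Gamma(K)+\Gamma(K')$. The $\fl$-module $(\g K)_c$ is the image of the finite sum $\bigoplus_{d\in X}\g_d\otimes K_{c-d}$ under the action map. So exactness and \eqref{eq:tensor} also give
\[
\Gamma(\g K)=\g\,\Gamma(K).
\]
By Lemma \ref{lem:levi}(1), there is an $\fl$-submodule $K^0\subseteq M$ with $\Gamma(K^0)=N$. Define $K^{i+1}=K^i+\g K^i$. Since $\g N\subseteq N$, induction gives $\Gamma(K^i)=N$ for all $i$.

The union $K=\bigcup_iK^i$ is a $\g$-submodule. Each $M_c$ has finite length over $\fl$, so $K_c=K^i_c$ for $i$ large enough. Hence $\Gz(K)=N$.
\end{proof}

\subsection{Proof of Theorem C}
(1) The functor $\mc O/\mc I_\zeta\to\Ngr$ induced by $\Gz$ is exact and kills no non-zero object. Hence it is faithful.

Let $f:\Gz(M)\to\Gz(M')$ be a morphism in $\Ngr$. By Proposition \ref{prop:sub}, the graph of $f$ equals $\Gz(K)$ for a submodule $K\subseteq M\oplus M'$. Let $p:K\to M$ and $p':K\to M'$ be the projections. Then $\Gz(p)$ is invertible, so $p$ becomes invertible in $\mc O/\mc I_\zeta$. Since $f=\Gz(p')\Gz(p)^{-1}$, the functor is full. By Proposition \ref{prop:sub}, its essential image is closed under subquotients.

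Let $N\in\Wgr$. It is generated by a finite sum $N'$ of components $N_c$, and $N'\cong\Gl(V)$ as a graded module for some $V\in\mc O(\fl)$. As $N'$ is finitely generated over $\fl$, we have $\fu^kN'=0$ for some $k$. By Lemma \ref{lem:ind}, $N$ is a graded quotient of $\Gz(D_k\otimes_{U(\fl)}V)$. So $N$ lies in the essential image.

Finally, let $N$ be a simple object of $\Ngr$. The graded $\fl$-module $N^\fu$ is non-zero, so for some $c$ its component of degree $c$ contains a copy of $Y(\mu)$ with $\mu\in c$. We may choose $\mu\in c$ to be $\fl$-antidominant. Then, up to parity, $N$ is a graded quotient of $\Gz(D_1\otimes_{U(\fl)}L_\fl(\mu))$. Thus $N\in\Wgr$.

(2) By (1) and \cite[III.2, Lemme 1]{Ga}, it suffices to prove that
\begin{equation}\label{eq:closed}
\Hom_{\mc O}(K,P)=\Ext^1_{\mc O}(K,P)=0\qquad\text{for all }K\in\mc I_\zeta.
\end{equation}
The module $P$ is a direct summand of $\Ind P_0$ for some projective $P_0\in\mc O(\g_\oa)$. Induction and coinduction from $\g_\oa$ agree up to tensoring with a one-dimensional module \cite[Theorem 2.2]{BF}. By adjunction, it is enough to show that $\Hom(\Res K,P_0)=\Ext^1(\Res K,P_0)=0$ in $\mc O(\g_\oa)$ for every projective $P_0$.

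We work in one block of $\mc O(\g_\oa)$, with its functor $\mathbb V$ from Lemma \ref{lem:known}(3). Let $K_0$ be the component of $\Res K$ in this block. A simple Verma module of $\g_\oa$ contains a simple Verma module of $\fl$, so it is not killed by the Backelin functor. Hence $\mathbb V(K_0)=0$. Using projective presentations, Lemma \ref{lem:known}(3) gives
\[
\Hom(E,P_0)\cong\Hom(\mathbb V(E),\mathbb V(P_0))
\]
for every module $E$ in the block. Taking $E=K_0$ gives the vanishing of $\Hom$. If $0\to P_0\to E\to K_0\to0$ is exact, then $\mathbb V(P_0)=\mathbb V(E)$. So the identity of $P_0$ extends to $E$, and the sequence splits. This proves \eqref{eq:closed}.

(3) We claim that the following holds in both cases:
\begin{equation}\label{eq:sep}
(\mu,\epsilon),\ (\mu',\epsilon)\in\Xi\ \text{ and }\ \mu'\in W_\fl\cdot\mu\quad\Longrightarrow\quad\mu'-\mu\in Q_\fl.
\end{equation}
This is clear in case (a).

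In case (b), all weights of $\g_\ob$ lie in $\eta\cup(-\eta)$ for a single class $\eta\in\ft^*/Q$. Indeed, $\g_\ob$ is irreducible and self-dual over $\g_\oa$ when $\g$ is basic classical of type II. For the queer series one takes $\eta=0$. For the remaining algebras, which are of type I, the weights in degrees $1$ and $-1$ lie in opposite classes.

Put $\gamma=\mu'-\mu$. Since $(\gamma,\oa)\in R$, we have $\gamma+Q\in2\Z\eta$. For type II and for the queer series, $2\eta=0$, so $\gamma\in Q$. For $\mf{gl}(m|n)$, $\mf{sl}(m|n)$ with $m\ne n$, $\mf{osp}(2|2n)$ and $\mf p(n)$, the class $\eta$ is non-zero on the center of $\g_\oa$, whereas $\gamma$ vanishes on it. So again $\gamma\in Q$. As $\gamma$ lies in the span of $\Pi_\zeta$, we obtain $\gamma\in Q_\fl$.

By \eqref{eq:sep}, for $M\in\mc O_\Xi$ the $X$-degree of a vector in $\Gz(M)$ is determined by its parity and its generalized $Z(\fl)$-character, by a rule that does not depend on $M$. Submodules and even homomorphisms respect both of these data, so they are graded. The last assertion now follows from (1) and (2).\qed

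\section{The star action}\label{sec:star}

\subsection{Relabeling the grading}
The group $W_\fl$ acts on $X$, and the linear action and the dot-action induce the same action. For $N\in\Ngr$ and $w\in W_\fl$, let $wN$ be the same $\g$-module with the grading
\[
(wN)_{wc}=N_c.
\]
This is a module grading because $w\beta-\beta\in Q_\fl$ for every root $\beta$ of $\g$. We have $wN\in\Ngr$ because $Y(\mu)\cong Y(w\cdot\mu)$. Thus $W_\fl$ acts on the category $\Ngr$. On $N=\Gz(L(\la))$, the element $w$ shifts all degrees by $w\la-\la$.

By Theorem C(1), the functor $\Gz$ gives a bijection from the simple modules of $\mc O$ outside $\mc I_\zeta$ to the simple objects of $\Ngr$. We now identify the resulting action on highest weights.

\begin{lem}\label{lem:star}
Let $\alpha\in\Pi_\zeta$ and let $L=L(\la)$ with $\langle\la,\alpha^\vee\rangle\notin\Z$. There is a simple module $L'\in\mc O$ with the following properties.
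\begin{itemize}
\item[(1)] For every $\fl_\alpha$-submodule $\mf r\subseteq\g$ and every $\mu\in\ft^*$, we have
\[
[(L')^{\mf r}:M_\alpha(s_\alpha\cdot\mu)]=[L^{\mf r}:M_\alpha(\mu)].
\]
\item[(2)] We have $\Gz(L')\cong s_\alpha\Gz(L)$ in $\Ngr$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta_\alpha$ be the character of $\mf n_\oa$ that agrees with $\zeta$ on $\g_\oa^\alpha$ and vanishes on the other root spaces. Write $\Gamma_\alpha$ for its Backelin functor, which takes values in modules graded by $\ft^*/\Z\alpha$. For $d\in\ft^*/\Z\alpha$, the $\fl_\alpha$-module $L_d$ is a finite direct sum of simple Verma modules. In particular $\Gamma_\alpha(L)\ne0$. Theorem C(1), applied to $\zeta_\alpha$, provides a simple module $L'$ and an isomorphism of $\g$-modules
\[
\psi:\Gamma_\alpha(L)\longrightarrow\Gamma_\alpha(L')
\]
which maps degree $d$ onto degree $s_\alpha d$. The weights of $L'$ are again non-integral on $\alpha^\vee$.

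(1) A vector of $\ov L$ is killed by $\mf r$ if and only if all its weight components are. Hence $\Gamma_\alpha(L)^{\mf r}=\bigoplus_d\Gamma^{\fl_\alpha}(L^{\mf r}_d)$, and likewise for $L'$. Since $s_\alpha\cdot\mu\notin\mu+\Z\alpha$, the number $[L^{\mf r}:M_\alpha(\mu)]$ is the multiplicity of $\Gamma^{\fl_\alpha}(M_\alpha(\mu))$ in the component of $\Gamma_\alpha(L)^{\mf r}$ of degree $\mu+\Z\alpha$. Now apply $\psi$, and use $\Gamma^{\fl_\alpha}(M_\alpha(\mu))\cong\Gamma^{\fl_\alpha}(M_\alpha(s_\alpha\cdot\mu))$.

(2) Let $x\in\g_\oa^\alpha$. A power of $x-\zeta(x)$ that kills $v\in\ov L$ kills each component $v_d\in\ov{L_d}$. Therefore $\Gz(L)$ lies in the $\g$-module $\prod_d\Gamma^{\fl_\alpha}(L_d)$. It is exactly the set of vectors of this module that are killed by a power of $\ker\zeta$. The same holds for $L'$. The map $\psi$ extends componentwise to an isomorphism between the two products. Its restriction is an isomorphism $\Gz(L)\to\Gz(L')$ that maps degree $c\in X$ onto degree $s_\alpha c$.
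\end{proof}

Taking $\mf r=0$ shows that the highest weight of $L'$ satisfies \eqref{eq:star}. That equation determines the character of $L(s_\alpha*\la)$. So $s_\alpha*\la$ is well defined and does not depend on $\zeta$. If $\langle\la,\alpha^\vee\rangle\in\Z$, then $s_\alpha$ shifts the grading of $\Gz(L(\la))$ by $0$. In all cases we therefore have, as graded modules,
\begin{equation}\label{eq:equiv}
\Gz(L(s_\alpha*\la))\simeq s_\alpha\Gz(L(\la)),\qquad\alpha\in\Pi_\zeta,\ \la\in\ft^*.
\end{equation}

\subsection{Non-vanishing}
Given $\la$, put $\la_0=\mu_0=\la$. As long as some $\alpha_j\in\Pi_\zeta$ satisfies $\Real\langle\mu_j+\rho_\oa,\alpha_j^\vee\rangle>0$, choose such a root and put
\[
\mu_{j+1}=s_{\alpha_j}\cdot\mu_j,\qquad\la_{j+1}=s_{\alpha_j}*\la_j.
\]
Each step lowers by one the number of positive roots $\beta$ of $\fl$ with $\Real\langle\mu_j+\rho_\oa,\beta^\vee\rangle>0$. So the process stops after some number $m$ of steps, and $\mu_m$ is $\fl$-antidominant.

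\begin{prop}\label{prop:nonzero}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Gz(L(\la))\ne0$;
\item[(b)] $\la\in\mc F_\zeta$;
\item[(c)] $\la_j$ is $\alpha_j$-free for $0\le j<m$.
\end{itemize}
Moreover, the operations $s_\alpha*$ define an action of $W_\fl$ on $\mc F_\zeta$. For $w\in W_\fl$ and $\la\in\mc F_\zeta$, we have $\Gz(L(w*\la))\simeq w\Gz(L(\la))$ as graded modules.
\end{prop}

\begin{proof}
Let $0\ne f_\alpha\in\g_\oa^{-\alpha}$. On a simple module, $f_\alpha$ is either injective or locally nilpotent. If (a) holds, then $L(\la)$ has a Verma module of $\fl$ as a subquotient, by Lemmas \ref{lem:known}(2) and \ref{lem:grading}. So $\la$ is $\alpha$-free for all $\alpha\in\Pi_\zeta$. By \eqref{eq:equiv}, condition (a) is preserved by each $s_\alpha*$. Hence (a) implies (b). Clearly (b) implies (c).

Assume (c). We show by induction that $L(\la_j)$ has a non-zero $\mf n_\oa$-singular vector $v_j$ of weight $\mu_j$. This is clear for $j=0$. Write $\alpha=\alpha_j$ and $n=\langle\mu_j+\rho_\oa,\alpha^\vee\rangle$.

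If $n\in\Z$, then $n>0$ and $\la_{j+1}=\la_j$. We take $v_{j+1}=f_\alpha^nv_j$, which is non-zero by (c). If $n\notin\Z$, we apply Lemma \ref{lem:star}(1) with $\mf r$ the sum of the root spaces of $\mf n_\oa$ other than $\g_\oa^\alpha$. It shows that $M_\alpha(\mu_{j+1})$ is a summand of $L(\la_{j+1})^{\mf r}$, and we let $v_{j+1}$ be its highest weight vector.

The vector $v_m$ generates a copy of $L_\fl(\mu_m)$, with $\mu_m$ $\fl$-antidominant. Thus $\Gz(L(\la_m))\ne0$, and (a) follows from \eqref{eq:equiv}.

We now know that $\mc F_\zeta$ parametrizes the simple objects of $\Ngr$ up to parity. The last assertions follow from \eqref{eq:equiv} and the action of $W_\fl$ on $\Ngr$.
\end{proof}

\subsection{Explicit formulas}
Fix $\alpha\in\Pi_\zeta$. Choose $H'\in\ker\alpha$ such that $\Real\beta(H')>0$ for the other simple roots $\beta$ of $\g_\oa$, and $\Real\beta(H')\ne0$ for all roots $\beta\notin\C\alpha$ of $\g$. Let $\mf s$ be the centralizer of $H'$ in $\g$. Let $\mf r$ be the sum of the root spaces $\g^\beta$ with $\Real\beta(H')>0$.

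Then $\mf b^\alpha=(\mf s\cap\mf b)\oplus\mf r$ is a Borel subalgebra with even part $\mf b_\oa$. Let $\la^\alpha$ be the $\mf b^\alpha$-highest weight of $L(\la)$. The space $L(\la)^{\mf r}$ is the simple $\mf s$-module of highest weight $\la^\alpha$. For basic classical $\g$, one passes between $\la$ and $\la^\alpha$ by odd reflections; see \cite[Section 2]{CM}.

\begin{prop}\label{prop:explicit}\
\begin{itemize}
\item[(1)] Suppose that $\mf s=\fl_\alpha$, or that $\mf s=\ft+\mf{osp}(1|2)$ with odd roots $\pm\alpha/2$. This is the case if $\g$ is basic classical or $\mf p(n)$. Then $\la$ is $\alpha$-free if and only if $\langle\la^\alpha,\alpha^\vee\rangle\notin\Z_{\ge0}$. If $\langle\la,\alpha^\vee\rangle\notin\Z$, then
\[
(s_\alpha*\la)^\alpha=\begin{cases}s_\alpha\la^\alpha-\alpha,&\text{if $\alpha/2$ is not a root},\\ s_\alpha\la^\alpha-\alpha/2,&\text{if $\alpha/2$ is a root}.\end{cases}
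\]
\item[(2)] Let $\g=\mf q(n)$ and $\alpha=\epsilon_i-\epsilon_{i+1}$. Then $\la=\sum_j\la_j\epsilon_j$ fails to be $\alpha$-free if and only if $\la_i-\la_{i+1}\in\Z_{>0}$ or $\la_i=\la_{i+1}=0$. If $\la_i-\la_{i+1}\notin\Z$, then $s_\alpha*\la=s_\alpha\la$ when $\la_i+\la_{i+1}\ne0$, and $s_\alpha*\la=s_\alpha\la-\alpha$ when $\la_i+\la_{i+1}=0$.
\end{itemize}
\end{prop}

\begin{proof}
The weight $\la$ is $\alpha$-free if and only if $L(\la)^{\mf r}$ is infinite dimensional. So the freeness criteria follow from the representation theory of $\mf{sl}(2)$, $\mf{osp}(1|2)$ and $\mf q(2)$; for the last see \cite{Ma}.

Assume that $\langle\la,\alpha^\vee\rangle\notin\Z$. In (1), the $\fl_\alpha$-module $L(\la)^{\mf r}$ is $M_\alpha(\la^\alpha)$ in the first case, and $M_\alpha(\la^\alpha)\oplus M_\alpha(\la^\alpha-\alpha/2)$ in the second. In (2), we have $\la^\alpha=\la$. By \cite{Ma}, the summands of $L(\la)^{\mf r}$ are copies of $M_\alpha(\la)$ and, exactly when $\la_i+\la_{i+1}\ne0$, copies of $M_\alpha(\la-\alpha)$.

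By Lemma \ref{lem:star}(1), we obtain $L(s_\alpha*\la)^{\mf r}$ by replacing each $M_\alpha(\mu)$ with $M_\alpha(s_\alpha\mu-\alpha)$. The formulas record the highest weight of the result.
\end{proof}

\section{Simple objects in $\mc N(\zeta)$}\label{sec:simple}

\subsection{Semisimplicity and homomorphisms}
\begin{prop}\label{prop:hom}\
\begin{itemize}
\item[(1)] For $\la\in\mc F_\zeta$, the module $\Gz(L(\la))$ is simple as a $\ft^*/Q$-graded module, and semisimple as a $\g$-module.
\item[(2)] Up to parity, every simple object of $\mc N(\zeta)$ is a summand of some $\Gz(L(\la))$.
\item[(3)] For $\la,\mu\in\mc F_\zeta$, we have
\[
\dim\Hom^\bullet(\Gz(L(\la)),\Gz(L(\mu)))=\#\{w\in W_\fl/W_\fl^{[\la]}\mid w*\la=\mu\}\cdot\dim\End^\bullet(L(\mu)).
\]
\end{itemize}
\end{prop}

\begin{proof}
Put $N=\Gz(L(\la))$.

(1) The center $\mf z$ acts on $N_c$ by the character $c|_{\mf z}$. The map $X\to\mf z^*\times\ft^*/Q$ is injective, because $Q\cap\C\Pi_\zeta=Q_\fl$. So every $\ft^*/Q$-graded submodule of $N$ is $X$-graded. By Proposition \ref{prop:sub}, it is $0$ or $N$. Semisimplicity follows from Lemma \ref{lem:clifford}.

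(2) Let $S$ be simple. Then $\Res S$ has a simple submodule, which is a quotient of some $U(\g_\oa)\otimes_{U(\mf p)}Y(\nu)$. We may take $\nu$ to be $\fl$-antidominant. By Lemma \ref{lem:ind}, $S$ is up to parity a quotient of $\Gz(D_1\otimes_{U(\fl)}L_\fl(\nu))$. By exactness, $S$ is a composition factor of some $\Gz(L(\la))$ up to parity. Now apply (1).

(3) Put $N'=\Gz(L(\mu))$. Since $N$ is finitely generated, $\Hom^\bullet(N,N')$ is the direct sum of its homogeneous components. Let $f\ne0$ be homogeneous of degree $\gamma\in X$. For some $c$, the $\fl$-modules $N_c$ and $N'_{c+\gamma}$ then have a common composition factor. By Lemma \ref{lem:known}(1), there is $w\in W_\fl$ with $c+\gamma=wc$. Hence $\gamma=w\la-\la+Q_\fl$.

These degrees are parametrized by $W_\fl/W_\fl^{[\la]}$. The component of degree $w\la-\la$ consists of the degree-preserving maps $wN\to N'$. By Proposition \ref{prop:nonzero} and Theorem C(1), its dimension is $\dim\Hom^\bullet(L(w*\la),L(\mu))$. Summing over $w$ gives the formula.
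\end{proof}

\subsection{Endomorphisms}\label{sec:end}
For $\xi\in\ft^*/Q$, let $\g_\ob[\xi]$ be the sum of the weight spaces of $\g_\ob$ with weights in $\xi$. It is a $\g_\oa$-submodule. Since all weights of $\g_\oa$ lie in $Q$, we have
\begin{equation}\label{eq:commute}
[\g_\ob[\xi],\g_\ob[\xi']]=0\qquad\text{unless }\xi+\xi'=0.
\end{equation}
Let $\eta_1,\dots,\eta_r$ be the classes with $2\eta_j=0$ that occur in $\g_\ob$, so that $r=r(\g)$. The other classes that occur lie in distinct pairs $\{\pm\xi_1\},\dots,\{\pm\xi_s\}$.

Let $e_1,\dots,e_s$ be the standard basis of $\Z^s$. By \eqref{eq:commute}, we get a $\Z^s$-grading of $\g$ by placing $\g_\ob[\pm\xi_i]$ in degree $\pm e_i$, and $\g_\oa$ and all $\g_\ob[\eta_j]$ in degree $0$.

\begin{prop}\label{prop:end}
For $\la\in\mc F_\zeta$, we have $\dim\End^\bullet(\Gz(L(\la)))=2^k$ for some $k\le r(\g)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gradable}, the module $L(\la)\in\mc N(0)$ admits a $\Z^s$-grading. Its components are $\g_\oa$-submodules, and only finitely many are non-zero. Hence $N=\Gz(L(\la))$ is graded by $G=\ft^*/Q\times\Z^s$. It is graded simple by Proposition \ref{prop:hom}(1).

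It follows that the support of $N$ in $G\times\Z_2$ lies in one coset of the subgroup $B$ generated by the elements $(\xi_i,e_i,\ob)$ and $(\eta_j,0,\ob)$. So the finite group $A$ of Lemma \ref{lem:clifford}(2) is contained in $B$. An element of finite order has zero component in $\Z^s$. Therefore $A$ lies in the subgroup generated by the $r$ elements $(\eta_j,0,\ob)$, each of which has order two.
\end{proof}

\subsection{Twisting by a sign}
Let $\eta\in\{\eta_1,\dots,\eta_r\}$. By \eqref{eq:commute}, there is an automorphism $\sigma=\sigma_\eta$ of $\g$ which is $-1$ on $\g_\ob[\eta]$ and is the identity on $\g_\oa$ and on the other $\g_\ob[\xi]$. The proof of the next lemma follows the usual Clifford theory for an ideal.

\begin{lem}\label{lem:sign}
For every simple $S\in\mc N(\zeta)$, we have $S^\sigma\simeq S$.
\end{lem}

\begin{proof}
Put $\mf a_\ob=\g_\ob[\eta]$, $\mf a_\oa=[\mf a_\ob,\mf a_\ob]$ and $\mf c=\bigoplus_{\xi\ne\eta}\g_\ob[\xi]$. By \eqref{eq:commute} and the Jacobi identity, $\mf a=\mf a_\oa\oplus\mf a_\ob$ is an ideal of $\g$ and $[\mf a,\mf c]=0$. Write $\g_\oa=\mf a_\oa\oplus\mf k$ as a direct sum of ideals. Then $\mf a$ is quasi-reductive and $\g=\mf a\oplus\mf k\oplus\mf c$.

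Since $Z(\mf a_\oa)\subseteq Z(\g_\oa)$, every cyclic $\mf a$-submodule of $S$ is a Whittaker module of $\mf a$, and so has finite length. Choose a simple $\mf a$-submodule $V\subseteq S$. Put $\mathbb D=\End^\bullet_{\mf a}(V)$ and $\mc H=\Hom_{\mf a}^\bullet(V,S)$.

\emph{Step 1: the restriction of $S$ to $\mf a$.} The ideal $\mf k$ is spanned by elements $y$ such that $\ad y$ is diagonalizable on $\g$. For such a $y$, the eigenvalues of $\ad y$ grade $\mf a$ by the torsion-free group $\C$, with $\mf a_\oa$ in degree $0$. By Lemma \ref{lem:gradable}, $V$ admits a compatible grading. Its degree operator $d_y$ is even, commutes with $\mathbb D$, and satisfies $[d_y,x]=[y,x]$ on $V$ for all $x\in\mf a$. Hence, for $f\in\mc H$ and $z\in\mf c$,
\begin{equation}\label{eq:H}
yf-fd_y\in\mc H\qquad\text{and}\qquad zf\in\mc H.
\end{equation}
So $\sum_{f\in\mc H}f(V)$ is a non-zero $\g$-submodule, and it equals $S$. Thus $S$ is a direct sum of $\mf a$-modules isomorphic to $V$ up to parity. In particular, the evaluation map $\mc H\otimes_{\mathbb D}V\to S$ is bijective.

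\emph{Step 2: an operator on $V$.} Let $p$ be the operator on $V$ which is $1$ on $V_\oa$ and $-1$ on $V_\ob$. Put $t=p$ if $\mathbb D=\C$, and $t=Jp$ if $\mathbb D=\C\oplus\C J$. In both cases, $t$ is homogeneous and invertible. It supercommutes with $\mathbb D$ and commutes with every $d_y$. Since $\sigma$ restricts to the parity automorphism of $\mf a$, we also have
\[
tx=(-1)^{|t||x|}\sigma(x)t\qquad\text{on $V$, for homogeneous }x\in\mf a.
\]

\emph{Step 3: an operator on $S$.} Because $t$ supercommutes with $\mathbb D$, the formula
\[
\tau(f(v))=(-1)^{|t||f|}f(tv),\qquad f\in\mc H,\ v\in V,
\]
defines an invertible operator on $S$ of parity $|t|$. For $x\in\mf a$, Step 2 gives $\tau x=(-1)^{|t||x|}\sigma(x)\tau$. For $z\in\mf c$, the element $zf\in\mc H$ has parity $|f|+\ob$, so $\tau z=(-1)^{|t|}z\tau$. For $y$ as in Step 1, we get from \eqref{eq:H} that
\[
\tau(yf(v))=(-1)^{|t||f|}\bigl((yf-fd_y)(tv)+f(td_yv)\bigr)=y\,\tau(f(v)).
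\]
Thus $\tau x=(-1)^{|t||x|}\sigma(x)\tau$ for all homogeneous $x\in\g$. This says that $\tau$ is an isomorphism $S\to S^\sigma$ of parity $|t|$.
\end{proof}

\subsection{Proofs of Theorems A and B}
\begin{proof}[Proof of Theorem A]
Part (1) is Proposition \ref{prop:nonzero}.

Let $\la\in\mc F_\zeta$ and $N=\Gz(L(\la))$. By Proposition \ref{prop:hom}(1) and Lemma \ref{lem:clifford}(1), $N$ is semisimple. Its simple summands are the twists of one summand $S$ by characters $\theta$ of $\ft^*/Q$.

The automorphism attached to $\theta$ is the identity on $\g_\oa$. It acts by $\theta(\xi_i)^{\pm1}$ on $\g_\ob[\pm\xi_i]$, and by $\theta(\eta_j)\in\{\pm1\}$ on $\g_\ob[\eta_j]$. So it is a product of some of the $\sigma_{\eta_j}$ and of an automorphism attached to a character of $\Z^s$. The last factor preserves the isomorphism class of every simple object of $\mc N(\zeta)$, because such an object is $\Z^s$-graded by Lemma \ref{lem:gradable}. The other factors preserve it up to parity, by Lemma \ref{lem:sign}. This proves (2), with $L(\la,\zeta)=S$.

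By (2), we have $L(\la,\zeta)\simeq L(\mu,\zeta)$ if and only if $\Hom^\bullet(\Gz(L(\la)),\Gz(L(\mu)))\ne0$. So (3) follows from Proposition \ref{prop:hom}(2) and (3).

By Proposition \ref{prop:end}, $\dim\End^\bullet(N)=2^{k(\la)}$ with $k(\la)\le r(\g)$. Proposition \ref{prop:hom}(3), with $\mu=\la$, gives the stated formula for this dimension. If $\ell$ is the length of $N$, then (2) yields
\[
2^{k(\la)}=\ell^2\dim\End^\bullet(S),\qquad\dim\End^\bullet(S)\in\{1,2\}.
\]
Hence $\ell=2^{\lfloor k(\la)/2\rfloor}$, and $\dim\End^\bullet(S)=2$ exactly when $k(\la)$ is odd. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem B]
We saw in the proof of Theorem C(3) that the weights of $\g_\ob$ lie in $\eta\cup(-\eta)$ for a single class $\eta\in\ft^*/Q$. The same is true for $\mf{sl}(n|n)$, $\mf{psl}(n|n)$ and $[\mf p(n),\mf p(n)]$, by restricting weights from $\mf{gl}(n|n)$ and $\mf p(n)$. Hence $r(\g)\le1$. By Theorem A(4), $\Gz(L(\la))$ has length one for all $\la\in\mc F_\zeta$. The remaining assertions are Theorem A(1) and (3).
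\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Examples}
In the following examples, $\zeta$ is non-singular.

\begin{ex}\label{ex:osp12}
Let $\g=\mf{osp}(1|2)^{\oplus r}$, with positive even roots $\alpha_1,\dots,\alpha_r$. Then $r(\g)=r$. Define $\la$ by $\langle\la,\alpha_i^\vee\rangle=-1/2$ for all $i$. Proposition \ref{prop:explicit}(1) shows that $\la$ is $\alpha_i$-free and that $s_{\alpha_i}*\la=\la$. Thus $\la\in\mc F_\zeta$, and its stabilizer is $W_\fl\cong\Z_2^r$. The group $W_\fl^{[\la]}$ is trivial. Therefore $k(\la)=r$, and $\Gz(L(\la))$ has length $2^{\lfloor r/2\rfloor}$. For $r\ge2$, it is neither simple nor zero.

For $r=1$, this can be seen directly. Here $L(\la)$ is the oscillator module $\C[x]$. The odd root vectors act by $x$ and $\partial$, and a positive even root vector $e$ acts by $\partial^2$. If $\zeta(e)=1$, then
\[
\Gz(L(\la))=\C[x]\exp(x)\oplus\C[x]\exp(-x)\subseteq\C[[x]].
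\]
The parity operator interchanges the two summands. So this module is simple as a $\Z_2$-graded module and has an odd automorphism.
\end{ex}

\begin{ex}
Let $\g=\mf{osp}(3|2)$, with simple roots $\delta-\epsilon$ and $\epsilon$. Write $(a|b)$ for the weight $\la$ with $\la+\rho=a\delta+b\epsilon$, where $\rho=(\epsilon-\delta)/2$. Let $2a\notin\Z$. Proposition \ref{prop:explicit}(1), with one odd reflection for the root $2\delta$, gives
\[
s_\epsilon*(a|\pm a)=(a|\mp a),\qquad s_{2\delta}*(a|\pm a)=(-a-1|\pm(a+1)).
\]
The four atypical weights $(a|\pm a)$ and $(-a-1|\pm(a+1))$ thus form one orbit in $\mc F_\zeta$. They give the same simple Whittaker module up to parity. This set is not an orbit for the $\rho$-shifted action of the Weyl group.
\end{ex}

\begin{ex}
If $\la$ is integral on the coroots of $\fl$, then $\la\in\mc F_\zeta$ simply means that $\la$ is $\alpha$-free for all $\alpha\in\Pi_\zeta$. This is the criterion used in \cite{CC2}. It is not sufficient for other weights, even for Lie algebras. Take $\g=\mf{sl}(3)$ and $\langle\la+\rho_\oa,\alpha_i^\vee\rangle=1/2$ for $i=1,2$. Then $\la$ is free for both simple roots. However, $s_{\alpha_1}*\la$ is not $\alpha_2$-free, so $\Gz(L(\la))=0$.
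\end{ex}

\subsection{Composition multiplicities}
Exactness of $\Gz$ and Theorem A reduce the composition multiplicities of $\Gz(M)$ to those of $M$.

\begin{cor}
Let $\g$ be quasi-reductive, $M\in\mc O$ and $\la\in\mc F_\zeta$. Counting composition factors up to parity, we have
\[
[\Gz(M):L(\la,\zeta)]=2^{\lfloor k(\la)/2\rfloor}\sum_{\mu\in W_\fl*\la}[M:L(\mu)].
\]
The factor in front of the sum is $1$ if $\g$ is basic classical or strange.
\end{cor}

\subsection{Principal finite $W$-superalgebras}
Let $\g$ be basic classical, $\mf p(n)$ or $\mf q(n)$. Let $W_\zeta$ be the finite $W$-superalgebra attached to an even principal nilpotent element, with $\zeta$ the corresponding non-singular character. Then $W_\fl$ is the full Weyl group $W$. By \cite[Theorem B]{CC2}, all simple $W_\zeta$-modules are finite dimensional, and taking Whittaker vectors is an equivalence $\Wh_\zeta$ from $\mc N(\zeta)$ to the category of finite-dimensional $W_\zeta$-modules. Theorem B now gives the following.

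\begin{cor}\label{cor:W}
The map $\la\mapsto\Wh_\zeta(\Gz(L(\la)))$ induces a bijection from $\mc F_\zeta/W$ to the set of simple $W_\zeta$-modules up to parity.
\end{cor}

For $\mf{gl}(m|n)$ and $\mf q(n)$, the simple $W_\zeta$-modules were classified by other methods in \cite{BBG} and \cite{PS}. For $\mf p(n)$, see \cite{CC2}. Corollary \ref{cor:W} also covers all orthosymplectic and exceptional Lie superalgebras, for every central character.

\end{document}
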